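\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,fullpage}
\usepackage[colorlinks=true]{hyperref}

\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\sA}{\mathscr A}
\newcommand{\sH}{\mathscr H}
\newcommand{\sK}{\mathscr K}
\newcommand{\sL}{\mathscr L}
\newcommand{\sM}{\mathscr M}
\newcommand{\sN}{\mathscr N}
\newcommand{\sO}{\mathscr O}
\newcommand{\sP}{\mathscr P}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
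\numberwithin{equation}{section}

\title[The low-lying spectrum of the Bloch--Torrey operator]{The low-lying spectrum of the Bloch--Torrey operator: all angles, all Airy levels, and a Gevrey threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The eigenvalues of size $h^{2/3}$ of the Dirichlet operator $-h^2\Delta+e^{i\alpha}x_1$ are studied on a smooth planar domain with a non-degenerate left-most point. The asymptotics of H\'erau, Krej\v{c}i\v{r}\'{\i}k and Raymond at the first Airy level are extended from $\alpha<\frac{3\pi}5$ to the optimal range $\alpha<\pi$, and to all orders. If the boundary is of Gevrey class $\sigma<2$, all the eigenvalues of size $h^{2/3}$ are determined, at every Airy level, up to an error of order $h^{4/3}$. This description is shown to fail for $\sigma=2$. For $\alpha=\frac\pi2$, the second term of the left margin of the spectrum is also obtained.
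\end{abstract}

\maketitle

\section{Introduction}
Let $\Omega\subset\R^2$ be a bounded connected open set with smooth boundary. For $h>0$ and $\alpha\in[0,\pi]$, the Bloch--Torrey operator
\[
\sL_{h,\alpha}=-h^2\Delta+e^{i\alpha}x_1\,,\qquad \mathrm{Dom}(\sL_{h,\alpha})=H^2(\Omega)\cap H^1_0(\Omega)\,,
\]
has compact resolvent in $L^2(\Omega)$. The purpose of this article is to find its eigenvalues of size $h^{2/3}$ as $h\to0$, and to decide how much regularity of $\partial\Omega$ is needed to describe all of them.

\subsection{Motivations}
Except in Theorem \ref{thm.left} and its proof, we work under the hypothesis of \cite{CKPRS,HKR}.
\begin{assumption}\label{ass}
The function $x_1$ attains its minimum on $\overline\Omega$ only at $A_0=(0,0)$, and the curvature $\kappa_0$ of $\partial\Omega$ at $A_0$ is positive.
\end{assumption}
Near $A_0$ we then have
\[
\Omega=\{x_1>f(x_2)\}\,,\qquad f(y)=\omega^2y^2+\sO(y^3)\,,\qquad\omega=\sqrt{\kappa_0/2}\,.
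\]
Let $-z_1>-z_2>\dots$ be the zeros of the Airy function $\mathsf{Ai}$, and set
\[
\mu_{m,n}(h)=e^{2i\alpha/3}z_mh^{\frac23}+(2n-1)e^{i\alpha/2}\omega h\,,\qquad m,n\geq1\,.
\]
For $\alpha=0$, the $n$-th eigenvalue is $\mu_{1,n}(h)+o(h)$ by \cite{CKPRS}. Finer selfadjoint results can be found in \cite{AFMR} and its references. Our starting point is the following theorem of H\'erau, Krej\v{c}i\v{r}\'{\i}k and Raymond.

\begin{theorem}[\cite{HKR}]\label{thm.HKR}
Let $\alpha\in[0,\frac{3\pi}5)$ and let $R>0$ not be an odd multiple of $\omega$. For small $h$, the spectrum of $\sL_{h,\alpha}$ in $D(e^{2i\alpha/3}z_1h^{\frac23},Rh)$ consists of algebraically simple eigenvalues $\mu_{1,n}(h)+o(h)$, one for each $n$ with $(2n-1)\omega<R$. If $\alpha<\frac\pi2$, then $\inf\Re\mathrm{sp}(\sL_{h,\alpha})\geq z_1h^{\frac23}\cos\frac{2\alpha}3-Ch^{\frac43}$.
\end{theorem}

The case $\alpha=\frac\pi2$, which arises in diffusion magnetic resonance and in superconductivity, has a longer history. Under a non-degeneracy condition, $\inf\Re\mathrm{sp}(\sL_{h,\pi/2})\sim\frac{z_1}2h^{2/3}$, see \cite{A,H,AH,AGH}, and an eigenvalue $\mu_{1,1}(h)+o(h)$ was found in \cite{AH}. Grebenkov and Helffer \cite{GH} constructed quasimodes to any order for every pair $(m,n)$. Since the operator is not normal, this does not imply that there are eigenvalues nearby. More recently, the eigenfunctions of the first level of a half-plane model were sharply localized in \cite{AFHR}.

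Three questions remain, and to our knowledge they have not been answered. Is the restriction $\alpha<\frac{3\pi}5$ necessary? Do the $\mu_{m,n}$ describe the spectrum when $m\geq2$, or when $n$ is large? What is the second term of $\inf\Re\mathrm{sp}(\sL_{h,\alpha})$?

\subsection{Heuristics}
Let $\hbar=h^{1/3}$ and $D=-i\partial$. In the coordinates $x_2=\hbar s$, $x_1=f(x_2)+\hbar^2t$, the operator $\hbar^{-2}\sL_{h,\alpha}$ is close to
\[
(D_t^2+e^{i\alpha}t)+(\hbar^2D_s^2+e^{i\alpha}\omega^2s^2)\,.
\]
The eigenvalues of the first term and the range of the symbol of the second one are
\begin{equation}\label{eq.Sigma}
\nu_m=e^{2i\alpha/3}z_m\,,\qquad \Sigma=\{re^{i\varphi}: r\geq0,\ 0\leq\varphi\leq\alpha\}\,.
\end{equation}
The first level $\nu_1$ is the vertex of the sector $\nu_1+\Sigma$, so it should be stable as long as $\alpha<\pi$. For $\alpha>0$, the other levels lie inside this sector, where the resolvent is as large as $e^{c/\hbar}$. Exponentially small changes of $f$ may therefore affect them. On the relevant scale $|y|\sim\hbar$, a function of Gevrey class $\sigma$ is analytic up to an error $\exp(-c\hbar^{-1/(\sigma-1)})$. The two effects balance when $\sigma=2$.

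\subsection{The main results}
The first theorem needs no more regularity than Theorem \ref{thm.HKR}.

\begin{theorem}\label{thm.smooth}
Let $\alpha\in[0,\pi)$, $\beta\in(\alpha-\frac\pi2,\frac\pi2)$ and $N\geq1$. For small $h$, the spectrum of $\sL_{h,\alpha}$ in the half-plane
\[
\Re\Big(e^{-i\beta}\big(\lambda-e^{2i\alpha/3}z_1h^{\frac23}-2Ne^{i\alpha/2}\omega h\big)\Big)\leq0
\]
consists of exactly $N$ algebraically simple eigenvalues $\lambda_{1,1}(h),\dots,\lambda_{1,N}(h)$. They have complete expansions, given for $m=1$ by
\begin{equation}\label{eq.exp}
\lambda_{m,n}(h)\sim\mu_{m,n}(h)+\sum_{k\geq5}c_{m,n,k}h^{\frac k3}\,,\qquad c_{m,n,5}=\tfrac23(2n-1)e^{i\alpha/6}z_m\omega^3\,.
\end{equation}
\end{theorem}

We say that $\partial\Omega$ is of class $G^\sigma$ near $A_0$ if $|f^{(k)}|\leq C^{k+1}k!^\sigma$ for all $k$ on a neighborhood of $0$. The case $\sigma=1$ is the analytic one.

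\begin{theorem}\label{thm.gevrey}
Let $\alpha\in(0,\pi)$ and let $\partial\Omega$ be of class $G^\sigma$ near $A_0$, with $\sigma<2$. For every $M>0$ there is $C>0$ such that the following holds for small $h$. Each disk
\[
D\big(\mu_{m,n}(h),Ch^{\frac43}\big)\,,\qquad|\mu_{m,n}(h)|\leq(M+1)h^{\frac23}\,,
\]
contains exactly one eigenvalue $\lambda_{m,n}(h)$ of $\sL_{h,\alpha}$, which is algebraically simple. There is no other eigenvalue in $D(0,Mh^{\frac23})$. Moreover, \eqref{eq.exp} holds for every fixed $(m,n)$.
\end{theorem}

The condition $\sigma<2$ is optimal. Let $\Lambda(\Omega)$ be the set of all limits of sequences $h_k^{-2/3}\lambda_k$ with $h_k\to0$ and $\lambda_k\in\mathrm{sp}(\sL_{h_k,\alpha})$. In the setting of Theorem \ref{thm.gevrey}, it is the union of the half-lines $\nu_m+e^{i\alpha/2}[0,\infty)$.

\begin{theorem}\label{thm.sharp}
Let $\alpha\in(0,\pi)$.
\begin{enumerate}[\rm(i)]
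\item For every $m\geq2$, there are a domain satisfying Assumption \ref{ass}, of class $G^2$ near $A_0$, and a sequence $h_k\to0$, such that $\sL_{h_k,\alpha}$ has an eigenvalue $e^{2i\alpha/3}z_mh_k^{2/3}+\sO(h_k^\infty)$.
\item Under Assumption \ref{ass}, one always has $\Lambda(\Omega)\subset\nu_1+\Sigma$. Equality holds for some domain which is of class $G^\sigma$ near $A_0$ for every $\sigma>2$.
\end{enumerate}
\end{theorem}

\begin{remark}~
\begin{enumerate}[\rm(i)]
\item For $N$ large, the half-plane of Theorem \ref{thm.smooth} contains the disk of Theorem \ref{thm.HKR}. The range of angles is optimal, because the spectrum is real for $\alpha=\pi$.
\item Theorem \ref{thm.gevrey} describes of the order of $h^{-1/3}$ eigenvalues individually. It applies to disks and ellipses, for instance. For $\alpha=\frac\pi2$, it shows that all the Dirichlet quasi-eigenvalues of \cite{GH} attached to $A_0$ approximate true eigenvalues.
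\item The eigenvalue in Theorem \ref{thm.sharp} (i) is at distance at least $\omega h_k/2$ from all the $\mu_{m',n}(h_k)$. Hence, for smooth domains, Theorem \ref{thm.HKR} becomes false for $\alpha>0$ when $z_1$ is replaced by any other $z_m$.
\item The counterexamples produce additional eigenvalues. We do not decide whether, for $m\geq2$, every smooth domain has at least one eigenvalue $\mu_{m,n}(h)+o(h)$.
\end{enumerate}
\end{remark}

\subsection{Consequences and extensions}
For $\alpha<\frac\pi2$ one can take $\beta=0$ in Theorem \ref{thm.smooth}. Thus the $\lambda_{1,n}$ are the eigenvalues with the smallest real parts, and
\[
\inf\Re\mathrm{sp}(\sL_{h,\alpha})=z_1h^{\frac23}\cos\tfrac{2\alpha}3+\omega h\cos\tfrac\alpha2+\sO(h^{\frac53})\,.
\]
When the right-most point of $\Omega$ is unique and non-degenerate, the reflection used in \cite[Section 1.4]{HKR} reduces the case $\alpha>\frac\pi2$ to this one. At $\alpha=\frac\pi2$, all the boundary points with a vertical tangent compete, including the concave ones.

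\begin{theorem}\label{thm.left}
Assume that the curvature of $\partial\Omega$ does not vanish at the points where the normal is parallel to the $x_1$-axis. Denote these finitely many points by $B_l$, and the signed curvatures there by $\kappa_l$. Then
\[
\inf\Re\mathrm{sp}(\sL_{h,\pi/2})=\frac{z_1}2h^{\frac23}+\frac h2\min_l\sqrt{|\kappa_l|}+\sO(h^{\frac53})\,.
\]
\end{theorem}

\subsection{Organization and strategy}
The bound $\frac{3\pi}5$ in \cite{HKR} comes from a complex dilation of the normal variable, which we do not perform. In Section \ref{sec.loc} we project instead on the complex Airy eigenfunctions, in the spirit of \cite{AH,AFHR}, and control the remainder by a tensor product of semigroups, as in \cite{AGH}. Theorem \ref{thm.smooth} follows in Section \ref{sec.smooth}.

Theorem \ref{thm.gevrey} is proved in Section \ref{sec.dil}. We replace $f$ near $0$ by a Taylor polynomial of high degree and apply the dilation idea of \cite{HKR} to the \emph{tangential} variable. One step of normal form locates the eigenvalues, and an exponential resolvent bound lets us return to $\Omega$.

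Section \ref{sec.inst} contains the proof of Theorem \ref{thm.sharp}. That small random potentials spread the spectrum over the range of the symbol is known from Hager \cite{Ha} and Sj\"ostrand \cite{S}, who also exploit complex symmetry. Here only a real displacement of the boundary is allowed, and we find it by minimizing the smallest singular value. Theorem \ref{thm.left} is proved in Section \ref{sec.left}.

\section{Localization estimates}\label{sec.loc}
Fix $\alpha\in[0,\pi)$. We write $\langle\cdot,\cdot\rangle$ for the scalar product and $(u,v)=\int uv$ for the bilinear pairing. We fix a smooth $\chi:\R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and supported in $(-\infty,2)$, and we set
\[
\sP=\hbar^{-2}\sL_{h,\alpha}\,,\qquad\nu_{m,n}=\hbar^{-2}\mu_{m,n}=\nu_m+(2n-1)e^{i\alpha/2}\omega\hbar\,.
\]
The numerical range of $\sP$, hence its spectrum, lies in $\Sigma$. Near $A_0$ we use the coordinates
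\[
y=x_2=\hbar s\,,\qquad\tau=x_1-f(x_2)=\hbar^2t\,,
\]
and we fix a small $\delta>0$ such that $\Omega=\{\tau>0\}$ in the box $\{|y|,|\tau|<\delta\}$. Functions on this box are identified unitarily with functions of $(s,t)$.

\subsection{Admissible operators}
The same estimates will be needed for $\sP$ and for two deformations of it. Let $f_{[k]}$ be the Taylor polynomial of degree $k$ of $f$ at $0$, and
\[
\|u\|_{\mathcal V}^2=\|\hbar^2\nabla u\|^2+\hbar^{-2}\|\sqrt{x_1}u\|^2+\|u\|^2\,.
\]

\begin{definition}\label{def.adm}
Let $\vartheta\in\{1,e^{-i\alpha/4}\}$. A family $\sM=\sM_h$ of second order operators, with coefficients smooth on $\overline\Omega$ and domain $H^2\cap H^1_0$, is \emph{$\vartheta$-admissible} if the following holds uniformly for small $h$.
\begin{enumerate}[\rm(a)]
\item $(\sM u,v)=(u,\sM v)$ for $u,v$ in the domain.
\item $\Re\big(e^{-i\alpha/2}\langle\sM u,u\rangle\big)\geq c\|u\|_{\mathcal V}^2-C\|u\|^2$, with $c>0$.
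\item For some $\epsilon\in(0,\frac1{10})$, on $\{t+s^2\leq2\hbar^{-\epsilon}\}$ we have
\[
\sM=D_t^2+\vartheta^{-2}\big(\hbar D_s-F'(\hbar s)D_t\big)^2+e^{i\alpha}\big(t+\hbar^{-2}F(\hbar s)\big)\,,
\]
where $F=F_h$ satisfies $|\partial_y^j(F(y)-f_{[k]}(\vartheta y))|\leq C_k(|y|+h)^{k+1-j}$ for $j\leq2\leq k$.
\end{enumerate}
\end{definition}
Such operators have compact resolvent. The operator $\sP$ is $1$-admissible, with $F=f$ and $c=\cos\frac\alpha2$. We let $\chi_h=\chi(\hbar^\epsilon(t+s^2))$.

\subsection{The model operators}
The Dirichlet operator $\sA=D_t^2+e^{i\alpha}t$ on $\R_+$ has compact resolvent and numerical range in $\Sigma$. Its eigenvalues are the $\nu_j$, and the eigenfunctions $a_j$ are multiples of $\mathsf{Ai}(e^{i\alpha/3}t-z_j)$. They are Schwartz functions since $\frac\alpha3<\frac\pi3$. A rotation of the contour shows that $\int a_j^2\neq0$. Hence the $\nu_j$ are algebraically simple, we may assume that $(a_j,a_k)=\delta_{jk}$, and the Riesz projectors are $(\cdot,a_j)a_j$. Note that $a_j'(0)\neq0$.

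In the same way, for $\Re b>0$, the operator $H_b=\hbar^2D_s^2+b^2s^2$ on $\R$ has the simple eigenvalues $(2n-1)b\hbar$. Its eigenfunctions $e_n$ are dilated Hermite functions, normalized by $(e_n,e_k)=\delta_{nk}$. Their norms do not depend on $\hbar$.

\begin{lemma}\label{lem.osc}
Let $N\geq0$ and let $Z\subset\CC$ be a closed set containing no $(2n-1)b$ with $n>N$. Assume either that $Z$ is bounded, or that $b=e^{i\alpha/2}\omega$ and $Z=\{\Re(e^{-i\beta}\zeta)\leq R\}$ with $\beta\in(\alpha-\frac\pi2,\frac\pi2)$. Then, for $\zeta\in Z$ and $g\in\mathrm{Dom}(H_b)$,
\[
\Big\|g-\sum_{n\leq N}(g,e_n)e_n\Big\|\leq C\big\|(\hbar+s^2)^{-1}(H_b-\hbar\zeta)g\big\|\,.
\]
\end{lemma}
\begin{proof}
By scaling we may take $\hbar=1$. The operator $(1+s^2)H_b^{-1}$ is bounded, and so is its transpose. The right-hand side therefore controls $\|(1-\zeta H_b^{-1})g\|$. On the kernel of the first $N$ Riesz projectors, $1-\zeta H_b^{-1}$ has the inverse $1+\zeta(H_b-\zeta)^{-1}$, which is locally bounded on $Z$. In the second case it is also bounded at infinity, because the numerical range of $H_b$ lies in $\Sigma$ and $\mathrm{dist}(\zeta,\Sigma)\geq c|\zeta|$ for large $\zeta\in Z$.
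\end{proof}

\subsection{Reduction to the boundary}
The tangential part of a $\vartheta$-admissible family is
\[
\sH=\vartheta^{-2}\hbar^2D_s^2+e^{i\alpha}\vartheta^2\omega^2s^2=\vartheta^{-2}H_b\,,\qquad b=\vartheta^2e^{i\alpha/2}\omega\,.
\]
Its numerical range lies in $\Sigma$.

\begin{proposition}\label{prop.red}
Let $\sM$ be $\vartheta$-admissible, let $M>0$, and let $J$ satisfy $z_{J+1}\cos\frac\alpha6>M+1$. Along a sequence $h\to0$, suppose that $|z|\leq M$, $\|u\|=1$ and $\mathsf e=\|(\sM-z)u\|\to0$. Set
\[
g_j(s)=\int_0^\infty\chi_hu\,a_j\dd t\,,\qquad r_j=(\sH+\nu_j-z)g_j\,.
\]
Then $\|u\|_{\mathcal V}$, $\|g_j\|$ and $\|\hbar D_sg_j\|$ are bounded, and
\begin{equation}\label{eq.dec}
\|u-\chi_hu\|\to0\,,\qquad\Big\|\chi_hu-\sum_{j\leq J}g_j\otimes a_j\Big\|\to0\,.
\end{equation}
Moreover, for $j\leq J$ and every compact set $I\subset\R$,
\begin{equation}\label{eq.rj}
\|r_j\|\to0\,,\qquad\|r_j\|_{L^2(I)}=\sO(\mathsf e+\hbar)\,,\qquad\|(\hbar+s^2)^{-1}r_j\|\leq C\mathsf e/\hbar+o(1)\,.
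\end{equation}
\end{proposition}
\begin{proof}
The boundedness statements follow from (b). So does the first limit in \eqref{eq.dec}, since $\hbar^{-2}x_1\geq c\hbar^{-\epsilon}$ where $\chi_h\neq1$. Let $\sN=\sA+\sH$, and equip its form domain $\mathcal V_0$ with the norm $\|D_tv\|+\|\hbar D_sv\|+\|(1+t+s^2)^{1/2}v\|$. Then $v=\chi_hu$ is bounded in $\mathcal V_0$, and
\begin{equation}\label{eq.Nv}
(\sN-z)v=\chi_h(\sM-z)u+[\sM,\chi_h]u-(\sM-\sN)v\,.
\end{equation}
By (c), $\sM-\sN=c_1D_t\hbar D_s+c_2D_t^2+c_3D_t+c_4$, where the $c_i$ depend only on $s$ and
\begin{equation}\label{eq.ci}
|c_1|+|c_2|+|c_3|\leq C\hbar(\hbar+|s|)\,,\qquad|c_4|\leq C\hbar(\hbar+|s|)^3\,.
\end{equation}
The commutator is of first order in $(D_t,\hbar D_s)$, with coefficients which are $o(1)$ and supported in $\{t+s^2\geq\hbar^{-\epsilon}\}$. Hence $(\sN-z)v\to0$ in the dual space $\mathcal V_0'$.

Let $\Pi=1-\sum_{j\leq J}(\cdot,a_j)a_j$, acting in $t$. The semigroup generated by $-e^{-i\alpha/2}\sA$ is analytic, so its growth on $\mathrm{Ran}\,\Pi$ is given by the spectrum:
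\[
\|\exp(-re^{-i\alpha/2}\sA)\Pi\|\leq Ce^{-(M+1)r}\,,\qquad r\geq0\,.
\]
The operator $-e^{-i\alpha/2}\sH$ generates contractions. Taking the tensor product and the Laplace transform, we see that $\sN-z$ has a uniformly bounded inverse on $\mathrm{Ran}\,\Pi$.

Let $z_0=-e^{i\alpha/2}$ and $w=(\sN-z_0)^{-1}(\sN-z)v$. By the Lax--Milgram theorem, $w\to0$ in $\mathcal V_0$. Since $(\sN-z)(v-w)=(z-z_0)w$, we get $\Pi(v-w)\to0$ in $L^2$. This proves \eqref{eq.dec}.

Finally, pair \eqref{eq.Nv} with $a_j$ in the variable $t$, and move the $t$-derivatives of the last term onto $a_j$. This gives
\[
|r_j(s)|\leq C\|\chi_h(\sM-z)u(s,\cdot)\|+\big(o(1)\one_{s^2\geq\hbar^{-\epsilon}/2}+C\hbar(\hbar+|s|+|s|^3)\big)\mathsf n(s)\,,
\]
where $\mathsf n$ is bounded in $L^2(\R)$ and supported in $\{s^2\leq2\hbar^{-\epsilon}\}$. We used that $a_j=\sO(\hbar^\infty)$ for $t\geq\hbar^{-\epsilon}/2$. The estimates \eqref{eq.rj} follow, the last one because $\hbar(\hbar+|s|+|s|^3)\leq(2\hbar^{1/2}+\hbar|s|)(\hbar+s^2)$.
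\end{proof}

\section{Spectral analysis for a smooth boundary}\label{sec.smooth}

\subsection{Quasimodes}
For $\alpha=\frac\pi2$ and $\vartheta=1$, the next construction is that of \cite{GH} in other coordinates.

\begin{lemma}\label{lem.qm}
Fix $m,n$. There are numbers $c_{m,n,k}$, depending only on $\alpha$ and the Taylor series of $f$, with $c_{m,n,5}$ as in \eqref{eq.exp}, such that the following holds. For every admissible family $\sM$ and every $K\geq2$, there is $\psi=e_n\otimes a_m+o(1)$ in the domain with
\[
\Big\|\Big(\sM-\nu_{m,n}-\sum_{3\leq k\leq K}c_{m,n,k+2}\hbar^k\Big)\psi\Big\|=\sO(\hbar^{K+1})\,.
\]
\end{lemma}
\begin{proof}
Let first $\vartheta=1$. With $\rho=\hbar^{1/2}$ and $s=\rho X$, the operator in (c) has a formal expansion $\sum\rho^kP_k$, where $P_0=\sA$, $P_1=P_3=0$, $P_2=D_X^2+b^2X^2$, and
\[
P_4=-2\omega^2(XD_X+D_XX)D_t\,,\qquad P_5=\tfrac16e^{i\alpha}f'''(0)X^3\,,\qquad P_6=4\omega^4X^2D_t^2\,.
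\]
We solve $\sum_{j\leq k}(P_j-\lambda_j)\psi_{k-j}=0$ for all $k$. We start from $\psi_0=e_n\otimes a_m$ (written in the variable $X$), $\lambda_0=\nu_m$, $\lambda_1=0$, $\lambda_2=(2n-1)b$. We look for $\psi_k=g_k\otimes a_m+\psi_k^\perp$ with $\int\psi_k^\perp a_m\dd t=0$ and $\psi_1^\perp=\psi_2^\perp=0$.

For $k\geq3$, pairing the $k$-th equation with $a_m$ gives $(P_2-\lambda_2)g_{k-2}=\lambda_ke_n+{}$known terms. The Fredholm alternative determines $\lambda_k$, and $g_{k-2}$ with $(g_{k-2},e_n)=0$. The remaining part of the equation determines $\psi_k^\perp$, vanishing at $t=0$. Each $\psi_k$ is a finite sum of products of $X^je^{-bX^2/2}$ with Schwartz functions of $t$.

The formal operator is invariant under $(\rho,X)\mapsto(-\rho,-X)$, so $\lambda_k=0$ for odd $k$. As $(D_ta_m,a_m)=0$, we find $\lambda_4=0$ and $\psi_1=\psi_2=0$. The virial identities then give
\[
\lambda_6=(P_6\psi_0,\psi_0)=4\omega^4\cdot\frac{2n-1}{2b}\cdot\frac{\nu_m}3=c_{m,n,5}\,.
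\]
We set $c_{m,n,k+2}=\lambda_{2k}$ and $\psi=\chi_h\sum_{k\leq2K+1}\rho^k\psi_k$, and conclude by (c). For $\vartheta=e^{-i\alpha/4}$, we substitute $\vartheta X$ for $X$ in the formal solution and normalize. The Gaussian becomes $e^{-\omega X^2/2}$ and the $\lambda_k$ are unchanged.
\end{proof}

\subsection{From quasimodes to eigenvalues}
In the following lemma, the number of quasimodes may depend on $h$, and $|\cdot|$ is the Euclidean norm.

\begin{lemma}\label{lem.abs}
Let $\sM$ have compact resolvent and satisfy {\rm(a)}. Let $\mathcal D\subset\CC$, $C_0\geq1$ and $0<\eta=o(\hbar)$. Consider finitely many $\mu_j\in\CC$ and $\psi_j\in\mathrm{Dom}(\sM)$ such that, for all vectors $\mathbf c=(c_j)$,
\[
\|\psi_j\|\geq C_0^{-1}\,,\qquad\Big\|\sum c_j\psi_j\Big\|\leq C_0|\mathbf c|\,,\qquad\Big\|\sum c_j(\sM-\mu_j)\psi_j\Big\|\leq\eta|\mathbf c|\,.
\]
Let $Su=((u,\psi_j))_j$ and $C_1=2C_0^2$, and assume that
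\begin{equation}\label{eq.apriori}
\|u\|\leq C_0\hbar^{-1}\|(\sM-z)u\|+C_0|Su|\,,\qquad z\in\mathcal D\,,\quad u\in\mathrm{Dom}(\sM)\,.
\end{equation}
\begin{enumerate}[\rm(i)]
\item If $z\in\mathcal D$ and $d(z)=\min_j|z-\mu_j|\geq C_1\eta$, then $z\notin\mathrm{sp}(\sM)$ and $\|(\sM-z)^{-1}\|\leq C_1(\hbar^{-1}+d(z)^{-1})$.
\item Suppose that $D(\mu_j,c\hbar)$ lies in $\mathcal D$ and contains no $\mu_i$ with $i\neq j$, where $c>0$ is fixed. For small $h$, the disk $D(\mu_j,C_1\eta)$ contains exactly one eigenvalue $\lambda$, which is algebraically simple. If $\mu=\mu_j+\sO(\eta)$, then $|\lambda-\mu|\|\psi\|\leq C\|(\sM-\mu)\psi\|$ for all $\psi\in\mathrm{Dom}(\sM)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By (a),
\begin{equation}\label{eq.pair}
(\mu_i-z)(u,\psi_i)=((\sM-z)u,\psi_i)-(u,(\sM-\mu_i)\psi_i)\,.
\end{equation}
By duality, $d(z)|Su|\leq C_0\|(\sM-z)u\|+\eta\|u\|$. Inserting this in \eqref{eq.apriori} gives (i).

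On the circle with center $\mu_j$ and radius $r=\sqrt{\eta\hbar}$, the resolvent is $\sO(1/r)$. The associated Riesz projector $\Pi$ thus satisfies $\Pi\psi_j=\psi_j+\sO(\eta/r)\neq0$ and $\|(\sM-\mu_j)\Pi\|=\sO(r)$. Let $u\in\mathrm{Ran}\,\Pi$ with $(u,\psi_j)=0$. Then \eqref{eq.pair} with $z=\mu_j$ gives $|Su|=\sO(r/\hbar)\|u\|$, and \eqref{eq.apriori} forces $u=0$. So $\Pi$ has rank one. The function $(z-\lambda)(\sM-z)^{-1}$ is then holomorphic inside the circle and bounded on it. The last claim follows from the maximum principle.
\end{proof}

\subsection{Proof of Theorem \ref{thm.smooth}}
Let $b=e^{i\alpha/2}\omega$ and $Z=\{\Re(e^{-i\beta}(\zeta-2Nb))\leq0\}$. The set $(\nu_1+\hbar Z)\cap\Sigma$ is contained in a fixed disk $D(0,M-1)$. We apply Lemma \ref{lem.abs} to $\sP$ on $\mathcal D=(\nu_1+\hbar Z)\cap D(0,M)$, with $\mu_n=\nu_{1,n}$ for $n\leq N$, the quasimodes $\psi_n$ of Lemma \ref{lem.qm} for $K=2$, and $\eta=C\hbar^3$.

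Suppose that \eqref{eq.apriori} fails for every $C_0$ and arbitrarily small $h$. Along a sequence $h\to0$ we then have $z\in\mathcal D$, $\|u\|=1$, $(\sP-z)u=o(\hbar)$ and $Su\to0$. We use Proposition \ref{prop.red}. For $j\geq2$ we have $\Re(e^{-i\beta}(\nu_j-z))\geq c>0$, and $e^{-i\beta}\sH$ is accretive. Hence $\|g_j\|\leq C\|r_j\|\to0$. By Lemma \ref{lem.osc} and \eqref{eq.rj},
\[
g_1=\sum_{n\leq N}(g_1,e_n)e_n+o(1)\,,\qquad(g_1,e_n)=(u,\psi_n)+o(1)\to0\,.
\]
Thus $u\to0$ by \eqref{eq.dec}, which is absurd. So \eqref{eq.apriori} holds, and Lemma \ref{lem.abs} shows that $\mathcal D$ contains exactly $N$ eigenvalues, all simple. Its last assertion, applied to the quasimodes of Lemma \ref{lem.qm} with $K$ arbitrary, gives \eqref{eq.exp}.\qed

\section{The analytic dilation}\label{sec.dil}
In this section $\alpha\in(0,\pi)$ and $\partial\Omega$ is of class $G^\sigma$ near $A_0$. We may assume that $1<\sigma<2$.

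\subsection{An isospectral family}
Let $\Phi:\overline\Omega\to\CC^2$ be smooth, with Jacobian $\mathsf J=\det D\Phi$ of positive real part. We set $\nabla_\Phi u=\mathsf J^{1/2}(D\Phi)^{-T}\nabla(\mathsf J^{-1/2}u)$ and define the Dirichlet operator $\sP_\Phi$ by
\begin{equation}\label{eq.PPhi}
(\sP_\Phi u,v)=\int_\Omega\big(\hbar^4\nabla_\Phi u\cdot\nabla_\Phi v+e^{i\alpha}\hbar^{-2}\Phi_1uv\big)\dd x\,,
\end{equation}
where the dot product is bilinear and $\Phi_1$ is the first component. It satisfies (a). If $\Phi$ is a real diffeomorphism, the unitary map $v\mapsto\mathsf J^{1/2}v\circ\Phi$ conjugates $\sP$ on $\Phi(\Omega)$ to $\sP_\Phi$. We let $\varrho(\tau)=\chi(4|\tau|/\delta)$.

Choose $\gamma>1$ and $\epsilon\in(0,\frac1{10})$ with $\gamma(\sigma-1)<1-2\epsilon$, and set
\[
r=\hbar^{1-2\epsilon}\,,\qquad d=\lfloor\hbar^{-\gamma}\rfloor\,,\qquad p=f_{[d]}\,,\qquad q(y)=\chi(|y|/r)(p-f)(y)\,.
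\]
We have $|f^{(k)}|/k!\leq C(Ck^{\sigma-1})^k$ and $rd^{\sigma-1}\to0$. By Taylor's formula, $\partial^j(p-f)$ is bounded on $[-2r,2r]$ by $C_j(d/r)^j(Crd^{\sigma-1})^{d+1}$. Hence
\begin{equation}\label{eq.qsmall}
\|q\|_{C^j}\leq C_j\exp(-\hbar^{-\gamma})\qquad\text{for all }j\,.
\end{equation}
For complex $|y|\leq4r$ and $k<l\leq d$, the term of degree $l$ of $p$ is at most $C(Cl^{\sigma-1}|y|)^{k+1}2^{k+1-l}$. Summing over $l$,
\begin{equation}\label{eq.p}
|p(y)-f_{[k]}(y)|\leq C_k|y|^{k+1}\,,\qquad y\in\CC\,,\quad|y|\leq4r\,.
\end{equation}
Cauchy's inequalities give the corresponding bounds on derivatives for $|y|\leq2r$.

We dilate with the logarithmic cutoff
\[
\phi(y)=\chi\Big(\frac{\log(|y|/\hbar)}{\epsilon|\log\hbar|}\Big)\,.
\]
It equals $1$ for $|y|\leq\hbar^{1-\epsilon}$, vanishes for $|y|\geq r$, and satisfies $|y\phi'|+|y^2\phi''|\leq C/|\log\hbar|$. For $\theta$ in a small fixed connected complex neighborhood $\Theta$ of the segment $[0,-i\frac\alpha4]$, let
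\[
\Phi^\theta(x)=\big(x_1+\varrho(\tau)q(y)+p(Y)-p(y),\,Y\big)\,,\qquad Y=ye^{\theta\varrho(\tau)\phi(y)}\,,
\]
extended by the identity outside the box. We write $\sP_\theta=\sP_{\Phi^\theta}$.

\begin{proposition}\label{prop.iso}
For small $h$, the operators $\sP_\theta$, $\theta\in\Theta$, satisfy {\rm(b)} and have the same eigenvalues, with the same algebraic multiplicities. The family $\sM=\sP_{-i\alpha/4}$ is $e^{-i\alpha/4}$-admissible.
\end{proposition}
\begin{proof}
Uniformly on $\Omega\times\Theta$, we have $D\Phi^\theta=\mathrm{diag}(1,e^{\theta\varrho\phi})+o(1)$ and $\hbar^2\nabla\mathsf J=o(1)$. Therefore
\[
\hbar^4\nabla_{\Phi^\theta}u\cdot\nabla_{\Phi^\theta}\bar u=|\hbar^2\partial_1u|^2+e^{-2\theta\varrho\phi}|\hbar^2\partial_2u|^2+o(1)\big(|\hbar^2\nabla u|^2+|u|^2\big)\,.
\]
By \eqref{eq.qsmall} and \eqref{eq.p}, $\Phi^\theta_1=\tau+(e^{2\theta\varrho\phi}+o(1))\omega^2y^2+\sO(h^\infty)$ on the support of $\varrho\phi$, and $\Phi^\theta_1=x_1+\sO(h^\infty)$ elsewhere. For $\theta\in[0,-i\frac\alpha4]$, the numbers $1$, $e^{-2\theta\varrho\phi}$, $e^{i\alpha}$ and $e^{i\alpha+2\theta\varrho\phi}$ have arguments in $[0,\alpha]$. This gives (b) if $\Theta$ is small enough.

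Where $\varrho=\phi=1$, we have $\Phi^\theta=(\tau+p(e^\theta y),e^\theta y)$. Thus $\sM$ satisfies (c) with $F(y)=p(e^{-i\alpha/4}y)$, by \eqref{eq.p}.

For small real $\theta$, the map $\Phi^\theta$ is a diffeomorphism of the plane. Since $f+q=p$ on $[-r,r]$, it sends the graph of $f$ to that of $f+q$. Hence $\Phi^\theta(\Omega)$ does not depend on $\theta$, and these $\sP_\theta$ are unitarily equivalent. Let $z_0=-Ce^{i\alpha/2}$ with $C$ large. By (b) and elliptic regularity, $R_\theta=(\sP_\theta-z_0)^{-1}$ is holomorphic on $\Theta$ with values in $\mathcal L(L^2,H^2)$, hence in the Hilbert--Schmidt class. The determinant $\det_2(1-\zeta R_\theta)$ is holomorphic in $\theta$ and constant for small real $\theta$. It is therefore constant on $\Theta$.
\end{proof}

\subsection{The spectrum of the dilated operator}
Now $\sH=e^{i\alpha/2}H$, where $H=\hbar^2D_s^2+\omega^2s^2$ is selfadjoint, and the $e_n$ are real and orthonormal. With $Q=s\hbar D_s+\hbar D_ss$ and $\mathsf c=\frac16e^{-i\alpha/4}f'''(0)$, property (c) gives
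\begin{equation}\label{eq.M1}
\sM=\sA+e^{i\alpha/2}(H+\hbar\mathsf cs^3)-2\omega^2\hbar QD_t+\hbar^2\mathscr R\,,
\end{equation}
where $\mathscr R$ is a polynomial in $(D_t,\hbar D_s)$ with coefficients $\sO(1+s^4)$. The two terms of order $\hbar$ are as large as the gaps of $H$, so they must be removed.

Let $\mathcal E_E=\mathrm{Ran}\,\one_{H\leq E}$. The operator $\mathsf b=\omega s+\hbar\partial_s$ satisfies $H=\mathsf b^*\mathsf b+\omega\hbar$ and $[\mathsf b,\mathsf b^*]=2\omega\hbar$. It follows that every polynomial in $(s,\hbar D_s)$ is bounded on $\mathcal E_E$, uniformly in $\hbar$. We shall also use that
\begin{equation}\label{eq.syl}
\|\one_{H>E+1}T\one_{H\leq E}\|\leq\|[H,T]\|\,.
\end{equation}
Indeed, the operator $T'$ on the left equals $\int_0^\infty e^{-rH}[H,T']e^{rH}\dd r$.

\begin{lemma}\label{lem.nf}
Let $E>0$. There is an operator $U$ on $L^2(\R)$ with $\|U^{\pm1}\|\leq C$, $\|[H,U]\|\leq C\hbar$ and $U\mathcal E_E\subset\mathcal E_{E+3}$, such that
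\[
\|(H+\hbar\mathsf cs^3)Ug-UHg\|\leq C\hbar^2\|g\|\,,\qquad g\in\mathcal E_E\,.
\]
\end{lemma}
\begin{proof}
Let $\chi_E=\chi(\cdot-E-1)$ and $W=\chi_E(H)s^3\chi_E(H)$. Expanding $s=(\mathsf b+\mathsf b^*)/2\omega$, we write $W=\sum_{k\in\{\pm1,\pm3\}}W_k$, where $W_k$ is uniformly bounded and $[H,W_k]=2k\omega\hbar W_k$. Since $\mathsf b\chi_E(H)=\chi_E(H+2\omega\hbar)\mathsf b$, we have $[W_k,W_l]=\sO(\hbar)$. Let $G=-\mathsf c\sum_kW_k/(2k\omega)$ and $U=e^G$. Then $[H,G]=-\hbar\mathsf cW$ and $[G,W]=\sO(\hbar)$, so
\[
[H,U]=\int_0^1e^{rG}[H,G]e^{(1-r)G}\dd r=-\hbar\mathsf cWU+\sO(\hbar^2)\,.
\]
The operator $U$ preserves $\mathcal E_{E+3}$, and $W=s^3$ on $\mathcal E_{E+1}$ for small $\hbar$. By \eqref{eq.syl}, $(s^3-W)U=\sO(\hbar)$ on $\mathcal E_E$.
\end{proof}

\begin{proposition}\label{prop.dil}
The conclusions of Theorem \ref{thm.gevrey} hold with $\hbar^2\sP_0$ in place of $\sL_{h,\alpha}$.
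\end{proposition}
\begin{proof}
By Proposition \ref{prop.iso}, we may work with $\sM$. Let $M>0$ be arbitrary, $J$ as in Proposition \ref{prop.red}, and $E=M+z_J+2$. For $j\leq J$ and $g\in\mathcal E_E$, set
\[
T_jg=\chi_h\,(1+i\omega^2\hbar tQ)(Ug\otimes a_j)\,.
\]
Since $(\sA-\nu_j)(ta_j)=-2iD_ta_j$, the corrector cancels the term $-2\omega^2\hbar QD_t$ of \eqref{eq.M1}. We also have $HQUg=QUHg+\sO(\hbar)\|g\|$, and the cutoff produces errors $\sO(\hbar^\infty)\|g\|$. With Lemma \ref{lem.nf}, we obtain
\[
\|\sM T_jg-T_j(\nu_j+e^{i\alpha/2}H)g\|\leq C\hbar^2\|g\|\,.
\]
Thus the numbers $\nu_{j,n}$ and the functions $T_je_n$, for $j\leq J$ and $e_n\in\mathcal E_E$, satisfy the first hypotheses of Lemma \ref{lem.abs} with $\eta=C\hbar^2$.

Let us check \eqref{eq.apriori} on $\mathcal D=D(0,M)$. Otherwise, along a sequence, $\|u\|=1$, $(\sM-z)u\to0$ and $Su\to0$. Since $r_j\to0$, the spectral theorem gives $\one_{H>E-1}g_j\to0$. By \eqref{eq.syl} for the transpose $U^T$, we get $\one_{H>E}U^Tg_j\to0$. On the other hand, $(u,T_jg)=(U^Tg_j,g)+\sO(\hbar)\|g\|$, so $Su\to0$ gives $\one_{H\leq E}U^Tg_j\to0$. Hence all the $g_j$ tend to $0$, in contradiction with \eqref{eq.dec}.

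As $|\nu_{m,n}|\geq\max(z_m,(2n-1)\omega\hbar)$, our list contains every $\nu_{m,n}\in\mathcal D$. Its points are $2\omega\hbar$-separated, because $|\nu_{j,n}-\nu_{j',n'}|\geq|z_j-z_{j'}|\sin\frac\alpha6$. Since $M$ is arbitrary, Lemmas \ref{lem.abs} and \ref{lem.qm} give the result.
\end{proof}

\subsection{A resolvent estimate}
The next bound uses a classical determinant argument, see for instance \cite{DSZ}. What matters here is that the exponent is $\hbar^{-1}=h^{-1/3}$.

\begin{lemma}\label{lem.res}
Let $M>0$. If $|z|\leq M$, $0<\rho\leq1$ and $\mathrm{dist}(z,\mathrm{sp}(\sP_0))\geq\rho$, then
\[
\|(\sP_0-z)^{-1}\|\leq\exp\big(C\hbar^{-1}\log(2/\rho)\big)\,.
\]
\end{lemma}
\begin{proof}
Increasing $M$, we may assume by (b) that $\|(\sP_0-z_0)^{-1}\|\leq1$ for $z_0=-Me^{i\alpha/2}$. Let $B$ be the selfadjoint operator with form $\|\cdot\|^2_{\mathcal V}$ on $H^1_0(\Omega)$, and $\Pi=\one_{B\leq E}$.

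For fixed $E$, the rank of $\Pi$ is $\sO(1/\hbar)$. To see this, extend functions by zero and tile the plane with squares of side $\hbar^2$. Only $\sO(1/\hbar)$ squares meet $\Omega\cap\{x_1\leq E\hbar^2\}$. On each of them, a bounded number of linear conditions ensures that $\|\hbar^2\nabla u\|^2\geq E\|u\|^2$. The min-max principle gives the claim.

Let $T=cEe^{i\alpha/2}\Pi$, with $c$ as in (b). For $E$ large, $\|(\sP_0+T-z)^{-1}\|\leq1$ on $D(z_0,8M)$. We factor
\[
\sP_0-z=(1-K(z))(\sP_0+T-z)\,,\qquad K(z)=T(\sP_0+T-z)^{-1}\,.
\]
The holomorphic function $\mathsf d(z)=\det(1-K(z))$ vanishes only on the spectrum. Since $K$ is bounded and has rank $\sO(1/\hbar)$,
\[
|\mathsf d(z)|\leq e^{C/\hbar}\,,\qquad\|(1-K(z))^{-1}\|\leq e^{C/\hbar}/|\mathsf d(z)|\,.
\]
Also $(1-K(z_0))^{-1}=1+T(\sP_0-z_0)^{-1}$, so $|\mathsf d(z_0)|\geq e^{-C/\hbar}$. By Jensen's formula, $\mathsf d$ has $\sO(1/\hbar)$ zeros in $D(z_0,4M)$. Dividing by their Blaschke product and using Harnack's inequality, we get $|\mathsf d(z)|\geq(\rho/2)^{C/\hbar}$ at the points $z$ of the statement.
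\end{proof}

\subsection{Proof of Theorem \ref{thm.gevrey}}
By \eqref{eq.qsmall} and the $H^2$ estimate for the Dirichlet Laplacian,
\[
\|(\sP-\sP_0)u\|\leq\exp(-\tfrac12\hbar^{-\gamma})\big(\|\sP_0u\|+\|u\|\big)\,.
\]
Fix $K\geq3$. Since $\gamma>1$, Lemma \ref{lem.res} gives $\|(\sP-\sP_0)(\sP_0-z)^{-1}\|\leq\frac12$ for small $h$, whenever $|z|\leq M+2$ and $\mathrm{dist}(z,\mathrm{sp}(\sP_0))\geq\hbar^K$. These points lie in the resolvent set of every operator on the segment from $\sP_0$ to $\sP$. Along this segment, the Riesz projectors of the disjoint disks of radius $\hbar^K$ around the eigenvalues of $\sP_0$ keep rank one. As $K$ is arbitrary, the theorem follows from Proposition \ref{prop.dil}.\qed

\section{Spectral instability}\label{sec.inst}
Let $\alpha\in(0,\pi)$. Call $z$ \emph{regular} if it lies in the interior of $\nu_1+\Sigma$ and no $\zeta_j=z-\nu_j$ belongs to $\partial\Sigma\setminus\{0\}$. Regular points are dense in $\nu_1+\Sigma$, and $\nu_m$ is regular for $m\geq2$. Theorem \ref{thm.sharp} will follow from the next statement.

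\begin{proposition}\label{prop.bump}
Let $z$ be regular. There are $a,A>0$, depending only on $(\alpha,\omega,z)$, with the following property. Let $\Omega$ satisfy Assumption \ref{ass}, with $f(y)=\omega^2y^2$ near $0$. For every small $h$ there is a real smooth function $q$, supported in $\{\hbar/A\leq|y|\leq A\hbar\}$, with
\begin{equation}\label{eq.G2}
\|q^{(k)}\|_\infty\leq e^{-a/\hbar}A^kk!^2\qquad\text{for all }k\geq0\,,
\end{equation}
such that $h^{2/3}z$ is an eigenvalue of $\sL_{h,\alpha}$ on the domain where $f$ is replaced by $f+q$.
\end{proposition}

We fix such $z$ and $\Omega$. The set $\mathcal J$ of indices $j$ for which $\zeta_j$ is interior to $\Sigma$ is finite and contains $1$. For $j\in\mathcal J$, write
\[
\zeta_j=\xi_j^2+e^{i\alpha}\omega^2s_j^2\,,\qquad\xi_j,s_j>0\,.
\]
The $s_j$ are distinct, because the $\Im\zeta_j$ are. Near $s_j$, let $\Xi_j(s)$ be the square root of $\zeta_j-e^{i\alpha}\omega^2s^2$ with $\Xi_j(s_j)=-\xi_j$. Then
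\begin{equation}\label{eq.Xi}
\Im\Xi_j'(s_j)=\omega^2s_j\xi_j^{-1}\sin\alpha>0\,.
\end{equation}

\subsection{An exponentially accurate quasimode}
\begin{lemma}\label{lem.expqm}
There is $a=a(\alpha,\omega,z)>0$ such that, for small $h$, some $u\neq0$ satisfies $\|(\sP-z)u\|\leq e^{-3a/\hbar}\|u\|$.
\end{lemma}
\begin{proof}
In this proof only, $(s,t)$ are the rescaled parabolic coordinates
\[
x_1=\hbar^2(t+\omega^2s^2-\omega^2\hbar^2t^2)\,,\qquad x_2=\hbar s(1-\kappa_0\hbar^2t)\,.
\]
The boundary is $\{t=0\}$. The map $(\hbar s,\hbar^2t)\mapsto x$ is conformal, with factor $\mathsf m=\kappa_0^2\hbar^2s^2+(1-\kappa_0\hbar^2t)^2$, and the variables separate:
\begin{gather*}
\mathsf m(\sP-z)=(\hbar^2D_s^2+V_h(s))+(\sA+W_h(t))-z\,,\\
V_h=e^{i\alpha}\omega^2s^2+\kappa_0^2\hbar^2s^2(e^{i\alpha}\omega^2s^2-z)\,,\\
W_h=(1-\kappa_0\hbar^2t)^2\big(e^{i\alpha}(t-\omega^2\hbar^2t^2)-z\big)-e^{i\alpha}t+z\,.
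\end{gather*}
For $t\leq2\hbar^{-2/3}$ we have $W_h=\sO(\hbar^{2/3})$. Hence $\sA+W_h\one_{t\leq2\hbar^{-2/3}}$ has an eigenvalue $\nu=\nu_1+o(1)$, with a normalized eigenfunction $\mathsf a$. After multiplication by $e^{-i\alpha/2}$, the usual Agmon estimate shows that $e^{ct^{3/2}}\mathsf a$ and $e^{ct^{3/2}}\mathsf a'$ are bounded in $L^2$ for some $c>0$. So $\chi(\hbar^{2/3}t)\mathsf a$ is a quasimode of $\sA+W_h$, with error $\sO(e^{-c/\hbar})$.

It remains to find a quasimode of $\hbar^2D_s^2+V_h$ for $\zeta=z-\nu=\zeta_1+o(1)$. This is a case of the construction in \cite{D,DSZ}; we give a direct argument. On a small complex disk $D(s_1,2r)$, using the square root close to $-\xi_1$, define
\[
\Xi^{(0)}=\sqrt{\zeta-V_h}\,,\qquad\Xi^{(k+1)}=\sqrt{\zeta-V_h+i\hbar\partial_s\Xi^{(k)}}\,.
\]
For a large fixed $L$, Cauchy's inequality and induction give $|\Xi^{(k+1)}-\Xi^{(k)}|\leq C\hbar2^{-k}$ and $\partial_s\Xi^{(k)}=\sO(1)$ on $D(s_1,2r-kL\hbar)$. Take $\Xi=\Xi^{(k)}$ with $k=\lfloor r/(L\hbar)\rfloor$. On $D(s_1,r)$, we have $\Xi=\Xi_1+o(1)$ and
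\[
\Xi^2-i\hbar\Xi'=\zeta-V_h+\sO(e^{-c/\hbar})\,.
\]
By \eqref{eq.Xi}, $\Im\int_{s_1}^s\Xi\geq c(s-s_1)^2-o(1)$ for real $s$, if $r$ is small. Thus $g=\chi(2|s-s_1|/r)\exp(\frac i\hbar\int_{s_1}^s\Xi)$ is exponentially small where the cutoff varies, while $\|g\|\geq c\hbar^{1/2}$. The function $u=g(s)\chi(\hbar^{2/3}t)\mathsf a(t)$ has the required property.
\end{proof}

\subsection{The normal derivative of a quasimode}
Let $I=\{\frac12\min_{\mathcal J}s_j\leq|s|\leq2\max_{\mathcal J}s_j\}$. Let $\mathcal X$ be the space of real smooth functions $w$, supported in $I$, such that
\[
\|w\|_{\mathcal X}=\sup_{k\geq0}\frac{\|w^{(k)}\|_\infty}{\big(L\hbar(k+\hbar^{-1})^2\big)^k}<\infty\,.
\]

\begin{lemma}\label{lem.normal}
The constant $L=L(\alpha,\omega,z)$ can be chosen so that the following holds. Let $\sM$ be $1$-admissible. Along a sequence $h\to0$, let $\|u\|=1$ and $(\sM-z)u=o(\hbar)$. Then $\mathsf u=\partial_tu(\cdot,0)$ is bounded in $L^2(I)$, and along a subsequence there are $\tilde w\in\mathcal X$ with
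\[
\|\tilde w\|_{\mathcal X}\leq C\,,\qquad\int\tilde w\,\Re(\mathsf u^2)\dd s\geq c>0\,.
\]
\end{lemma}
\begin{proof}
We use Proposition \ref{prop.red}, with $J\geq\max\mathcal J$. In the variables $(s/\hbar,t)$, the operator $\sM$ is uniformly elliptic near $I\times[0,1]$, with bounded and uniformly Lipschitz coefficients. Summing the local $H^2$ estimates over unit squares, we see that $\partial_t^2u$ is bounded in $L^2(I\times(0,1))$. By \eqref{eq.dec} and interpolation in $t$,
\begin{equation}\label{eq.trace}
\mathsf u=\sum_{j\leq J}a_j'(0)g_j+o(1)\qquad\text{in }L^2(I)\,.
\end{equation}

\emph{Position.} If $j\notin\mathcal J$, then $\zeta_j\notin\Sigma$ or $\zeta_j=0$. In both cases $g_j\to0$, by \eqref{eq.rj} and either the numerical range or Lemma \ref{lem.osc} with $N=0$. If $j\in\mathcal J$, the imaginary part of $\langle r_j,\frac{s^2-s_j^2}{1+s^2}g_j\rangle$ gives
\[
\omega^2\sin\alpha\int\frac{(s^2-s_j^2)^2}{1+s^2}|g_j|^2\dd s\to0\,.
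\]
So $g_j$ concentrates at $\pm s_j$. Along a subsequence, some $g_j$ keeps a positive mass at one of these points. We assume that it is $s_j$, the other case being the same after $s\mapsto-s$.

Fix a cutoff $\chi_0$ equal to $1$ near $s_j$. We take it supported in an interval of $I$ which contains no other $s_l$ and on which $\Im\Xi_j'\geq c>0$. With $G=a_j'(0)\chi_0g_j$, we have $\|G\|\geq c$ and $\chi_0\mathsf u=G+o(1)$.

\emph{Frequency.} By \eqref{eq.rj}, $(\hbar^2D_s^2-\Xi_j^2)G=\sO(\hbar)$. Hence $G_1=(\hbar D_s-\Xi_j)G$ satisfies $(\hbar D_s+\Xi_j)G_1=\sO(\hbar)$. But
\[
\|(\hbar D_s+\Xi_j)G_1\|^2=\|(\hbar D_s+\Re\Xi_j)G_1\|^2+\|(\Im\Xi_j)G_1\|^2+\hbar\int\Im\Xi_j'\,|G_1|^2\geq c\hbar\|G_1\|^2\,.
\]
Thus $G_1\to0$. As $G$ concentrates at $s_j$, we get $(\hbar D_s+\xi_j)G\to0$ in $L^2$, and so $(\hbar D_s+2\xi_j)G^2\to0$ in $L^1$. Integrating,
\begin{equation}\label{eq.transl}
\|G^2(\cdot-\hbar r)-e^{2i\xi_jr}G^2\|_{L^1}\leq|r|\,o(1)\,,\qquad r\in\R\,.
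\end{equation}
The choice $2\xi_jr=\frac\pi2$ shows that $\Re G^2$ and $\Im G^2$ have the same $L^1$ norm up to $o(1)$. Therefore $\|\Re G^2\|_{L^1}\geq c>0$.

\emph{The test function.} Fix a real even Schwartz function $\varphi$ whose Fourier transform has compact support and equals $1$ at $\pm2\xi_j$. Let $\varphi_\hbar=\hbar^{-1}\varphi(\cdot/\hbar)$. By \eqref{eq.transl}, $\varphi_\hbar*G^2=G^2+o(1)$ in $L^1$. The function $w_0=\varphi_\hbar*\mathrm{sgn}(\Re G^2)$ therefore satisfies
\[
\int w_0\,\Re G^2=\|\Re G^2\|_{L^1}+o(1)\,,\qquad\|w_0^{(k)}\|_\infty\leq C(C/\hbar)^k\,,
\]
the second estimate being Bernstein's inequality.

Recall from \cite[Theorem 1.4.2]{Ho} that, if $d_1\geq d_2\geq\dots>0$ and $\sum d_l<d$, there is a cutoff $0\leq\chi_1\leq1$ equal to $1$ on a given compact interval, supported in its $d$-neighborhood, with $|\chi_1^{(k)}|\leq C^k/(d_1\cdots d_k)$. We take $d_l=d\hbar^{-1}(l+\hbar^{-1})^{-2}$, with $d$ small and fixed. We obtain $\chi_1$ equal to $1$ on a fixed neighborhood of $s_j$, supported where $\chi_0=1$, with $|\chi_1^{(k)}|\leq(C\hbar(k+\hbar^{-1})^2)^k$.

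Let $\tilde w=\chi_1w_0$. Since $\hbar^{-1}\leq\hbar(k+\hbar^{-1})^2$, Leibniz's rule gives $\|\tilde w\|_{\mathcal X}\leq C$ for a large $L$ depending only on $(\alpha,\omega,z)$. Finally $(1-\chi_1)G\to0$, so $\int\tilde w\,\Re(\mathsf u^2)=\|\Re G^2\|_{L^1}+o(1)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop.bump}}
Let $\mathcal B$ be the closed ball of radius $e^{-2a/\hbar}$ in $\mathcal X$. For $w\in\mathcal B$, let $q(y)=\hbar^2w(y/\hbar)$. Using $x^{2k}\leq(2k)!\,a^{-2k}e^{ax}$, we get
\[
\|q^{(k)}\|_\infty\leq e^{-2a/\hbar}L^k(k+\hbar^{-1})^{2k}\leq e^{-a/\hbar}(4Le^aa^{-2})^kk!^2\,,
\]
which is \eqref{eq.G2}. Let $\sM_w$ be the operator \eqref{eq.PPhi} for $\Phi(x)=(x_1+\varrho(\tau)q(y),x_2)$. It is unitarily equivalent to $\sP$ on the perturbed domain. It is $1$-admissible with $F=f+q$, uniformly for $w\in\mathcal B$. We must find a zero of
\[
\mathsf s(w)=\inf_{\|u\|=1}\|(\sM_w-z)u\|\,.
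\]
We penalize as in Ekeland's principle \cite{E}. For the $C^\infty$ topology, $\mathcal B$ is compact, $\mathsf s$ is continuous and $\|\cdot\|_{\mathcal X}$ is lower semicontinuous. So $\mathsf s+\hbar\|\cdot\|_{\mathcal X}$ has a minimizer $w\in\mathcal B$. By Lemma \ref{lem.expqm}, the minimum is at most $e^{-3a/\hbar}$. In particular $w$ is interior to $\mathcal B$, and
\begin{equation}\label{eq.min}
\mathsf s(w+r\tilde w)\geq\mathsf s(w)-\hbar|r|\|\tilde w\|_{\mathcal X}\qquad\text{for }\tilde w\in\mathcal X\text{ and small real }r\,.
\end{equation}

Suppose that $\mathsf s=\mathsf s(w)>0$ along a sequence $h\to0$, and let $R=(\sM_w-z)^{-1}$. By (a), the compact $\R$-linear map $v\mapsto\overline{Rv}$ is symmetric for $\Re\langle\cdot,\cdot\rangle$. It anticommutes with $i$, so its norm $1/\mathsf s$ is an eigenvalue. This gives a smooth $u$ with
\[
\|u\|=1\,,\qquad(\sM_w-z)u=\mathsf s\bar u\,.
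\]
We have $1/\mathsf s(w+r\tilde w)\geq\Re((\sM_{w+r\tilde w}-z)^{-1}\bar u,\bar u)$, with equality at $r=0$. The derivative of the right-hand side at $0$ is $-\mathsf s^{-2}\Re(\dot\sM u,u)$, where the dot denotes $\partial_r$ at $r=0$. Hence $\mathsf s(w+r\tilde w)\leq\mathsf s+r\Re(\dot\sM u,u)+o(r)$, and \eqref{eq.min} gives
\begin{equation}\label{eq.crit}
|\Re(\dot\sM u,u)|\leq\hbar\|\tilde w\|_{\mathcal X}\,.
\end{equation}

We compute this quantity as in Hadamard's formula. As differential operators, $\dot\sM=[\mathsf Z,\sM_w-z]$, where $\mathsf Z=\mathsf v\cdot\nabla+\frac12\mathrm{div}\,\mathsf v$ and $\mathsf v=(D\Phi)^{-1}\dot\Phi$. Near the boundary, $\mathsf Z=\tilde w(s)\partial_t$. Green's formula yields
\[
(\dot\sM u,u)=\mathsf s(\mathsf Z\bar u,u)-\mathsf s(\mathsf Zu,\bar u)+\int\tilde w\,(1+F'(\hbar s)^2)\,\mathsf u^2\dd s\,.
\]
The first two terms are purely imaginary, since $\mathsf Z$ is real and antisymmetric on $H^1_0$. As $F'(\hbar s)=\sO(\hbar)$ on $I$, \eqref{eq.crit} gives $|\int\tilde w\,\Re(\mathsf u^2)|\leq C\hbar\|\tilde w\|_{\mathcal X}$ for all $\tilde w\in\mathcal X$. This contradicts Lemma \ref{lem.normal}. Therefore $\mathsf s(w)=0$ for all small $h$.\qed

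\subsection{Proof of Theorem \ref{thm.sharp}}
Let $z\notin\nu_1+\Sigma$. Since $\nu_j+\Sigma\subset\nu_1+\Sigma$, no $z-\nu_j$ lies in $\Sigma$. For normalized eigenfunctions of $\sP$ with eigenvalues tending to $z$, \eqref{eq.rj} would give $g_j\to0$ for all $j$, contradicting \eqref{eq.dec}. So $\Lambda(\Omega)\subset\nu_1+\Sigma$.

Let $(z^{(k)})_{k\geq1}$ be a sequence of regular points. Start with a domain $\Omega_0$ satisfying Assumption \ref{ass}, with $f(y)=\omega^2y^2$ near $0$. Given $\Omega_{k-1}$, apply Proposition \ref{prop.bump} with $z=z^{(k)}$ and some $h=h_k<1/k$. This gives a function $q_k$ and a domain $\Omega_k$, whose boundary is still a parabola near $A_0$. We choose $h_k$ so small that:
\begin{itemize}
\item the support of $q_k$ is disjoint from the previous ones, and $|q_k|\leq\frac12f$;
\item $\|q_k^{(j)}\|_\infty\leq2^{-k}j!^{2+1/k}$ for all $j$, which is possible by \eqref{eq.G2};
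\item for each $l<k$, the operator $\sL_{h_l,\alpha}$ on $\Omega_k$ still has an eigenvalue in the open disk $D_l=D(h_l^{2/3}z^{(l)},e^{-1/h_l})$.
\end{itemize}
The last condition can be met because, for fixed $h_l$, the eigenvalues depend continuously on the boundary in the $C^\infty$ topology.

The series $\sum q_k$ converges in $C^\infty$, and its sum is flat at $0$ and of class $G^\sigma$ for all $\sigma>2$. The limit domain $\Omega$ satisfies Assumption \ref{ass}. By the same continuity, $\sL_{h_l,\alpha}$ on $\Omega$ has an eigenvalue in $\overline{D_l}$ for every $l$.

Taking $(z^{(k)})$ dense in $\nu_1+\Sigma$ proves (ii). For (i), take $z^{(k)}=\nu_m$ for all $k$. Then the constant $A$ in \eqref{eq.G2} does not depend on $k$. As the supports are disjoint, $\sum q_k$ is of class $G^2$.\qed

\section{The purely imaginary case}\label{sec.left}
Let $\alpha=\frac\pi2$, and let $\Omega$ be as in Theorem \ref{thm.left}. A translation adds an imaginary constant to $\sP$, and the reflection $x_1\mapsto-x_1$ followed by complex conjugation preserves its form. When working near one $B_l$, we may thus assume that $B_l=0$ and $\Omega=\{x_1>f(x_2)\}$, with $f'(0)=0$ and $f''(0)=\kappa_l$. Let $b_l$ be the square root of $i\kappa_l/2$ with $\Re b_l=\frac12\sqrt{|\kappa_l|}$.

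The construction in Lemma \ref{lem.qm} is local and only needs $\Re b>0$. We apply it with $\kappa_l/2$ in place of $\omega^2$. In the original coordinates, we obtain quasimodes $\psi_n^l$ with error $\sO(\hbar^3)$ for numbers $\mu_n^l$ such that
\begin{equation}\label{eq.mul}
\Re\mu_n^l=\tfrac12z_1+\tfrac12(2n-1)\hbar\sqrt{|\kappa_l|}\,.
\end{equation}
Fix $R>\min_l\Re b_l$, and $N$ with $(2N+1)\min_l\Re b_l>R$.

\begin{proposition}\label{prop.left}
The estimate \eqref{eq.apriori} holds for $\sP$ on $\mathcal D=\{\Re z\leq\frac12z_1+R\hbar\}$, with the quasimodes $\psi_n^l$, $n\leq N$.
\end{proposition}

\subsection{Preliminary estimates}
The estimates of this subsection are essentially those of \cite{A,H,AGH}. Let $\Re z$ be bounded and $W=\hbar^{-2}x_1-\Im z$. The real part of $\langle(\sP-z)v,v\rangle$, the imaginary part of $\langle(\sP-z)v,Wv\rangle$ and the $H^2$ estimate for the Laplacian give
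\begin{equation}\label{eq.ell}
\|\hbar^2\nabla v\|+\|Wv\|+\|\hbar^4\nabla^2v\|\leq C\big(\|(\sP-z)v\|+\|v\|\big)\,.
\end{equation}
For real $\lambda$, the Fourier transform shows that $\|\exp(-r(D_x^2+i\lambda x))\|=e^{-\lambda^2r^3/12}$ on $L^2(\R)$. By taking tensor products, we get
\begin{equation}\label{eq.away}
\|v\|\leq C\|(\sP-z)v\|
\end{equation}
on the whole plane, hence for $v$ compactly supported in $\Omega$. We also get it for the Dirichlet problem on half-planes whose boundary makes an angle bounded from below with the vertical.

Fix $d>0$. Consider a disk of radius $\sO(\hbar^{3/2})$ centered at a boundary point at distance at least $d/2$ from the $B_l$. Flattening the boundary in this disk changes the coefficients of $\sP$, as a polynomial in $\hbar^2\nabla$, by $o(1)$. The commutators with a quadratic partition of unity at this scale have coefficients $\sO(\hbar^{1/2})$. These errors are absorbed by \eqref{eq.ell}. Hence \eqref{eq.away} holds, with $C=C_d$ and for small $h$, for all $v$ in the domain which vanish within distance $d$ of the $B_l$.

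The one-dimensional versions of \eqref{eq.ell} and \eqref{eq.away} show that $(\sA-z)^{-1}$ is bounded as $|\Im z|\to\infty$ in vertical strips. The Gearhart--Pr\"uss theorem then gives
\begin{equation}\label{eq.GP}
\big\|e^{-r\sA}\big(1-(\cdot,a_1)a_1\big)\big\|\leq C_\gamma e^{-\gamma r}\,,\qquad\gamma<z_2/2\,.
\end{equation}

\subsection{Proof of Proposition \ref{prop.left}}
Otherwise, along a sequence, $z\in\mathcal D$, $\|u\|=1$, $(\sP-z)u=o(\hbar)$ and $Su\to0$. By accretivity, $\Re z$ is bounded. The commutator of $\sP$ with a fixed cutoff, applied to $u$, is $\sO(\hbar^2)$. So \eqref{eq.away} shows that $u$ concentrates at the points $B_l$. Along a subsequence, the product $v$ of $u$ with a fixed cutoff near some $B_l=0$ satisfies
\[
\|v\|\geq c\,,\qquad(\sP-z)v=o(\hbar)\,,\qquad\|yv\|\to0\,.
\]
We modify $f$ away from the support of $v$ so that $c\leq|f''|\leq C$ on $\R$, and set
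\[
V(s)=\hbar^{-2}f(\hbar s)\,,\qquad\sK=\hbar^2D_s^2+iV\,,\qquad\zeta=z-\nu_1\,,\qquad g=\int_0^\infty va_1\dd t\,.
\]

\emph{Step 1: reduction to $\sK$.} As $|s|\leq C/\hbar$ on the support of $v$, we have $(\sP-z)(sv)=o(1)$. Applying \eqref{eq.away} to $(1-\chi(t/L))sv$ and \eqref{eq.ell} to $sv$, we get
\[
\|sv\|_{L^2(t\geq2L)}\leq CL^{-1}\|sv\|+o(1)\,.
\]
For $t\leq2L$ we have $s^2\leq C|V|\leq C(|W|+|z|+L)$. Fixing $L$ large and using \eqref{eq.ell}, we obtain $\|sv\|^2\leq C(1+|\zeta|)$.

The operator $\sP-\sA-\sK$ has second order coefficients $\sO(\hbar|s|)$ and a first order coefficient $\sO(\hbar^2)$. By \eqref{eq.ell} for $v$ and $sv$, the quantity $\mathsf e=\hbar+\|(\sA+\sK-z)v\|$ is at most $C\hbar(1+\|sv\|)$. Since $\hbar\|sv\|=\|yv\|$, we have
\begin{equation}\label{eq.e}
\mathsf e\to0\,,\qquad\mathsf e^2\leq C\hbar^2(1+|\zeta|)\,.
\end{equation}
By \eqref{eq.GP} and the accretivity of $\sK$, we get $v=g\otimes a_1+o(1)$. Hence $\|g\|\geq c$, and $\|(\sK-\zeta)g\|\leq C\mathsf e$.

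\emph{Step 2: $\zeta=\sO(\hbar)$.} Since $\Re\zeta\leq R\hbar$, the real part of $\langle(\sK-\zeta)g,g\rangle$ gives
\[
\|\hbar g'\|^2+|\Re\zeta|\leq C\mathsf e\,,\qquad\text{hence}\qquad\|g\|_\infty^2\leq C\mathsf e^{1/2}/\hbar\,.
\]
Assume that $|\Im\zeta|\geq\hbar$. Let $\ell=(\hbar^2|\Im\zeta|)^{1/3}\leq|\Im\zeta|$ and $\mathsf m=\tanh((V-\Im\zeta)/\ell)$. As $|V'|$ is comparable to $|V|^{1/2}$, we have $\hbar|\mathsf m'|\leq C\ell^{1/2}$, and the set $\{|V-\Im\zeta|\leq\ell\}$ has measure at most $C\hbar\ell^{-1/2}$. The imaginary part of $\langle(\sK-\zeta)g,\mathsf mg\rangle$ gives
\[
\ell\int_{|V-\Im\zeta|\geq\ell}|g|^2\dd s\leq C\mathsf e+C(\ell\mathsf e)^{1/2}\,.
\]
Adding the contribution of the complementary set, we find $c\leq\|g\|^2\leq C\mathsf e/\ell+C(\mathsf e/\ell)^{1/2}$. Therefore
\[
\hbar^2|\Im\zeta|\leq C\mathsf e^3\,,
\]
which also holds when $|\Im\zeta|<\hbar$. By \eqref{eq.e}, $|\Im\zeta|=o(1+|\zeta|)$, so $\zeta$ is bounded. Then $\mathsf e=\sO(\hbar)$, and finally $\zeta=\sO(\hbar)$.

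\emph{Step 3: conclusion.} Pair the equation for $v$ with $a_1$, as in the proof of \eqref{eq.rj}. Since $|V-\frac{\kappa_l}2s^2|\leq Cs^2|y|$, we get
\[
|(H_{b_l}-\zeta)g|(s)\leq C\|(\sP-z)v(s,\cdot)\|+C\hbar(\hbar+|s|)\mathsf n(s)+Cs^2|yg|\,,
\]
with $\mathsf n$ bounded in $L^2$. Thus $(\hbar+s^2)^{-1}(H_{b_l}-\zeta)g\to0$. Lemma \ref{lem.osc}, for a compact subset $Z$ of $\{\Re\zeta\leq R\}$, gives $g=\sum_{n\leq N}(g,e_n)e_n+o(1)$. But $(g,e_n)=(u,\psi_n^l)+o(1)\to0$. This contradicts $\|g\|\geq c$.\qed

\subsection{Proof of Theorem \ref{thm.left}}
We apply Lemma \ref{lem.abs} (i) with $\eta=C\hbar^3$. Every eigenvalue of $\sP$ in $\mathcal D$ is within $\sO(\hbar^3)$ of some $\mu_n^l$. With \eqref{eq.mul}, this gives the lower bound.

For the upper bound, choose $l$ minimizing $|\kappa_l|$. Let $k$ be the number of quasimodes, and let $C_2$ be a large constant. One of the circles with center $\mu_1^l$ and radius $(2j+1)C_2\eta$, $0\leq j\leq k$, stays at distance at least $C_2\eta$ from all the $\mu_n^{l'}$. On this circle, the resolvent is bounded by $2C_1/(C_2\eta)$. If there were no eigenvalue inside, the same bound would hold at the center, giving $\|\psi_1^l\|\leq2C_1/C_2$. This is false for large $C_2$. So $\sP$ has an eigenvalue $\mu_1^l+\sO(\hbar^3)$, and we conclude by multiplying by $\hbar^2$.\qed

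\begin{thebibliography}{99}
\bibitem{A} Y. Almog, The stability of the normal state of superconductors in the presence of electric currents, \emph{SIAM J. Math. Anal.} 40 (2008).
\bibitem{AGH} Y. Almog, D. S. Grebenkov and B. Helffer, On a Schr\"odinger operator with a purely imaginary potential in the semiclassical limit, \emph{Comm. Partial Differential Equations} 44 (2019).
\bibitem{AH} Y. Almog and R. Henry, Spectral analysis of a complex Schr\"odinger operator in the semiclassical limit, \emph{SIAM J. Math. Anal.} 48 (2016).
\bibitem{AFHR} M. Averseng, N. Frantz, F. H\'erau and N. Raymond, Localization of the eigenfunctions of a Bloch--Torrey operator on the half-plane, arXiv:2512.20202.
\bibitem{AFMR} M. Averseng, N. Frantz, F. Moncler and N. Raymond, WKB approximations for semiclassical Schr\"odinger operators on planar domains with linear electric potentials, arXiv:2612.31002.
\bibitem{CKPRS} H. Cornean, D. Krej\v{c}i\v{r}\'{\i}k, T. G. Pedersen, N. Raymond and E. Stockmeyer, On the two-dimensional quantum confined Stark effect in strong electric fields, \emph{SIAM J. Math. Anal.} 54 (2022).
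\bibitem{D} E. B. Davies, Semi-classical states for non-self-adjoint Schr\"odinger operators, \emph{Comm. Math. Phys.} 200 (1999).
\bibitem{DSZ} N. Dencker, J. Sj\"ostrand and M. Zworski, Pseudospectra of semiclassical (pseudo-)differential operators, \emph{Comm. Pure Appl. Math.} 57 (2004).
\bibitem{E} I. Ekeland, On the variational principle, \emph{J. Math. Anal. Appl.} 47 (1974).
\bibitem{GH} D. S. Grebenkov and B. Helffer, On spectral properties of the Bloch--Torrey operator in two dimensions, \emph{SIAM J. Math. Anal.} 50 (2018).
\bibitem{Ha} M. Hager, Instabilit\'e spectrale semiclassique d'op\'erateurs non-autoadjoints II, \emph{Ann. Henri Poincar\'e} 7 (2006).
\bibitem{H} R. Henry, On the semi-classical analysis of Schr\"odinger operators with purely imaginary electric potentials in a bounded domain, arXiv:1405.6183.
\bibitem{HKR} F. H\'erau, D. Krej\v{c}i\v{r}\'{\i}k and N. Raymond, Semiclassical asymptotics of the Bloch--Torrey operator in two dimensions, arXiv:2402.08574.
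\bibitem{Ho} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer, 1983.
\bibitem{S} J. Sj\"ostrand, Eigenvalue distribution for non-self-adjoint operators with small multiplicative random perturbations, \emph{Ann. Fac. Sci. Toulouse Math.} 18 (2009).
\end{thebibliography}

\end{document}
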